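\documentclass[a4paper,12pt,fleqn]{article}
\usepackage{amssymb,amsmath}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sgn}{Sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Rest and self-oscillations of the wheeled inverted pendulum on a soft surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the full nonlinear differential inclusion for a wheeled inverted pendulum with rolling friction and a proportional-integral-derivative controller. We find all gains for which the state of rest is asymptotically stable, and we prove semiglobal stabilization for any friction and any initial speed of the wheel. For small friction and small integral gain there is a sharp threshold in the proportional gain. Above it the pendulum comes to rest. Below it almost all motions near the upper position tend to a single stable limit cycle, whose period we calculate. We also prove that a stable cycle exists at the parameter values simulated by Kiselev, where the oscillations were attributed to rounding errors.
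\end{abstract}

\section{Introduction}

A wheeled inverted pendulum (WIP) on a soft surface is a simple model of a balancing robot whose wheel meets rolling resistance. The resistance can block the wheel, so the motion is governed by a differential inclusion \cite{Filippov}.

This model with a proportional-integral-derivative (PID) controller was proposed by Kiselev \cite{K1}. His main result, Theorem 3 of \cite{K1}, is the local stability of the upper position for small derivative and integral gains, under the assumption that the wheel does not change its direction of rotation. The stops of the wheel were treated by simulations and qualitative arguments. These led to three conclusions: exact solutions tend to semistable stationary states; the observed limit cycle is produced by perturbations and has a random period; the PID controller cannot stabilize the device. The sequel \cite{K2} notes that the wheel decelerates uniformly, and again explains its reversals by perturbations.

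For a point mass with Coulomb friction, global asymptotic stability under PID control was proved in \cite{Bisoffi}. Linear controlled systems with such friction were studied in \cite{Olsson,Jeon}. Oscillations caused by friction were observed for a pendulum on a cart in \cite{Campbell} and for the WIP in \cite{Vasudevan}. Globally attracting cycles of linear second order relay systems were obtained in \cite{Rabi} by the method of point transformations \cite{Andronov}. These results do not cover the inclusion of \cite{K1}, which is nonlinear, underactuated and four-dimensional.

Here we remove the assumption on the direction of rotation and follow the solutions through all stops and reversals. It turns out that all three conclusions above must be revised. The semistable states are not stationary. The same PID controller, with a larger proportional gain, stabilizes the pendulum and stops the wheel in finite time. For smaller proportional gains the unperturbed inclusion has a stable limit cycle with a definite period.

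Section 2 contains the equations. In section 3 we obtain the exact condition for the stability of rest.

In section 4 we separate the slow motion. We use it in section 5 to prove stabilization, and in section 6 to construct the limit cycle and find its domain of attraction.

Section 7 treats the numerical example of \cite{K1} by explicit inequalities. Each theorem is stated after the argument that proves it.

\section{The differential inclusion for the wheeled pendulum}

Let $\alpha$ and $\beta$ be the angles of the pendulum and of the wheel. Let $\zeta>0$ be the ratio of their masses, $\rho>0$ the ratio of the radius of the wheel to the length of the pendulum, and $\nu>0$ the friction torque. The control is
\[
h=k_1\alpha+k_2\omega+z,\qquad \omega=\dot\alpha,\quad z=k_3A,\quad \dot A=\alpha,\quad k_3\ne0,
\]
where the dot is the derivative in the time $\tau$. Put $v=\rho\dot\beta$ and
\[
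a=\frac{2\rho}{\zeta},\quad b=\frac2\rho,\quad m=\zeta+2,\quad B=am+b,\quad c=b+a\zeta=B-2a .
\]
The equations of motion are
\begin{equation}\label{model}
\begin{aligned}
&\dot\omega+\dot v\cos\alpha=g\sin\alpha-ah,\\
&\zeta\dot\omega\cos\alpha+m\dot v=\zeta\omega^2\sin\alpha+bh-\nu\lambda,\qquad\lambda\in\Sgn v .
\end{aligned}
\end{equation}
Here $\Sgn v=\{\sgn v\}$ for $v\neq0$ and $\Sgn0=[-1,1]$. In all the theorems $g=1$. Other values of $g$ will arise from a change of the time scale. Solving for the accelerations gives
\begin{equation}\label{solved}
\begin{aligned}
&D\dot\omega=mg\sin\alpha-\tfrac12\zeta\omega^2\sin2\alpha-(am+b\cos\alpha)h+\nu\lambda\cos\alpha,\\
&D\dot v=F-\nu\lambda,
\end{aligned}
\end{equation}
where
\[
D=2+\zeta\sin^2\alpha,\qquad
F=(b+a\zeta\cos\alpha)h-\tfrac12\zeta g\sin2\alpha+\zeta\omega^2\sin\alpha .
\]

System (\ref{model}) is the controlled system of \cite[section 4]{K1} with friction added. For $v\ne0$ the first line of (\ref{solved}) is exactly the equation studied in \cite[section 6]{K1}. The inclusion printed in that section has the opposite sign of one coupling term, and the equation for the blocked wheel lacks a factor 2. We read these as misprints, because they disagree with the equations just mentioned.

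Solutions are absolutely continuous functions that satisfy (\ref{solved}) almost everywhere. They exist locally, since the right-hand side is upper semicontinuous with nonempty compact convex values \cite{Filippov}. In the coordinates $(\alpha,\ \omega+v\cos\alpha,\ z,\ Dv)$ the right-hand side is a smooth field plus the term $-\nu\Sgn(Dv)$ in the last component. The map $\Sgn$ is monotone. So the difference $\Delta$ of two solutions in these coordinates satisfies
\begin{equation}\label{lip}
|\Delta(\tau)|\le e^{C\tau}|\Delta(0)|,\qquad\tau\ge0,
\end{equation}
where $C$ is a local Lipschitz constant of the smooth field. In particular, solutions are unique in forward time. The inclusion is also invariant under the change of sign of all the variables.

\section{The stationary point and its stability}

Let $g=1$. At a stationary point $\alpha=\omega=0$. Then (\ref{model}) gives $h=0$ and $\lambda=0$, so $A=v=0$. We call this unique stationary point the \emph{rest state}.

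The semistable states of \cite{K1} are $\alpha=\omega=v=0$, $A=\pm A_*$, where $A_*=\nu/(Bk_3)$. On the half-line $\alpha=\omega=0$, $A=A_*$, $v>0$ we have $\dot v=-a\nu/B$, so its end is reached in finite time. At the end $F=c\nu/B<\nu$. The wheel is therefore blocked, and $\dot\omega=-a\nu/B\ne0$. The pendulum leaves the vertical without any perturbation.

Since $D\le m$, we have
\begin{equation}\label{stop}
\frac{d|v|}{d\tau}\le-\frac{\nu}{2m}\qquad\text{if }v\ne0,\ |F|\le\frac\nu2 .
\end{equation}
Hence on every solution that tends to the rest state the wheel stops forever after a finite time. If a solution starts near the rest state, the wheel stops within the time $2m|v(0)|/\nu$, and the other variables meanwhile change by $O(|v(0)|)$. Thus stability is decided by the equation for the blocked wheel,
\begin{equation}\label{blocked}
\dot A=\alpha,\quad\dot\alpha=\omega,\quad\dot\omega=\sin\alpha-a(k_1\alpha+k_2\omega+k_3A).
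\end{equation}
Its characteristic polynomial is
\[
Q(\mu)=\mu^3+ak_2\mu^2+(ak_1-1)\mu+ak_3 .
\]
If no root of $Q$ has positive real part, then the Vieta formulas and $k_3\neq0$ give
\begin{equation}\label{crit}
k_2>0,\qquad0<k_3\le k_2(ak_1-1).
\end{equation}

Conversely, let (\ref{crit}) hold. Then $\psi(\alpha)=(ak_1-k_3/k_2)\alpha-\sin\alpha$ has the sign of $\alpha$, even in the case of equality. Barbashin's function \cite{Barbashin}
\[
V=\frac12(\omega+ak_2\alpha)^2+\frac{k_3}{2k_2}(\alpha+ak_2A)^2+\int_0^\alpha\psi(\theta)\,d\theta
\]
is positive definite, and $\dot V=-ak_2\alpha\psi(\alpha)$ along (\ref{blocked}). Only the zero solution has $\alpha\equiv0$. The invariance principle now gives the first result.

\begin{theorem}\label{thLocal}
For every $\nu>0$ the rest state is the only stationary point of (\ref{model}). It is asymptotically stable if (\ref{crit}) holds, and unstable otherwise.
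\end{theorem}

\section{The slow motion}

Define
\[
p=Bk_1-mg,\qquad q=g-ak_1,\qquad r=\frac{qB}{b}=g-\frac{ap}{b}.
\]
Fix $k_1$ and $k_2>0$. Let $g$ range over a compact interval in $[0,\infty)$, possibly a single point, on which $p>0$ and $q\ne0$. In sections 4--6 the numbers $k_3,\nu>0$ are small, with no relation between them, and $\varepsilon=k_3+\nu^2$. All constants are independent of $k_3$, $\nu$ and $g$.

\subsection{A trapping region}

Put $y=(\alpha+Bz/p,\ \omega)/\nu$. For $k_3=0$ the linear part of the equation for $y$ is
\[
\dot y=Hy+(0,\lambda/2),\qquad H=\begin{pmatrix}0&1\\-p/2&-Bk_2/2\end{pmatrix}.
\]
The matrix $H$ is Hurwitz. Choose a scalar product and $\gamma>0$ such that $\langle Hy,y\rangle\le-\gamma\|y\|^2$ and $|y_1|\le\|y\|$. Then
\[
N=\max\{\nu\|y\|,\ B|z|/(2p)\}
\]
is a norm of $(\alpha,\omega,z)$ that does not depend on $k_3$ or $\nu$.

Let $N\le1$. Almost everywhere on the set where the first entry is the maximum, (\ref{solved}) gives
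\[
\dot N\le-\gamma N+C(k_3N+N^3+\nu).
\]
Where the second entry is the maximum, the equation $\dot z=k_3(\nu y_1-Bz/p)$ gives $\dot N\le-Bk_3N/(2p)$. So there are $\delta_0>0$ and $C_0\ge1/p$ such that $N$ decreases exponentially while $C_0\nu/2\le N\le\delta_0$.

Consequently every solution with $N(0)\le\delta_0$ exists for all $\tau\ge0$. It enters the set
\[
\mathcal N=\{N\le C_0\nu,\ v\in\mathbb R\}
\]
and stays there. Only the bound $|\lambda|\le1$ was used, so the same holds for the smooth systems with $\lambda\equiv\pm1$.

\subsection{The slow variables}

Put $J=(2\omega+Bk_2\alpha)/p$. In $\mathcal N$, equations (\ref{solved}) and (\ref{model}) give
\[
\alpha+\dot J=\frac{\nu\lambda-Bz}{p}+O(\nu^3),\qquad
\dot v+\dot\omega+ak_2\dot\alpha=q\alpha-az+O(\nu^3).
\]
As is usual for singular perturbations, we absorb the total derivatives into the slow variables:
\[
Z=\frac B\nu(z+k_3J),\quad
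U=\frac{k_3B^2}{b\nu}(v+\omega+ak_2\alpha+qJ),\quad s=\frac{Bk_3}{p}\tau .
\]
With a prime for $d/ds$, the system in $\mathcal N$ becomes
\begin{equation}\label{normal}
\begin{aligned}
&\dot y=Hy+(0,\lambda/2)+R_0,\\
&Z'=\lambda-Z+R_1,\qquad U'=r\lambda-gZ+R_2 .
\end{aligned}
\end{equation}
The remainders $R_i(y,Z,\lambda)$ are smooth and do not depend on $U$. They are $O(\varepsilon)$ together with their first derivatives. By the definition of $U$, there is a constant $M$ such that
\begin{equation}\label{sign}
\lambda=\sgn U\qquad\text{if }|U|\ge Mk_3 .
\end{equation}
The variable $Z$ is bounded in $\mathcal N$, and $(U-gZ)'=-(ap/b)\lambda+O(\varepsilon)$. Together with (\ref{sign}), this shows that every solution in $\mathcal N$ eventually satisfies $|U|\le C$.

Consider a sequence of solutions in $\mathcal N\cap\{|U|\le C\}$ with $k_3,\nu\to0$. The functions $Z,U$ are uniformly Lipschitz in $s$. Along a subsequence they converge locally uniformly, $\lambda$ converges weakly, and $g$ converges. By (\ref{normal}) and (\ref{sign}), the limit solves the \emph{slow inclusion}
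\begin{equation}\label{slow}
Z'=\lambda-Z,\qquad U'=r\lambda-gZ,\qquad\lambda\in\Sgn U .
\end{equation}

\subsection{Motions with a small integral term}

The limit (\ref{slow}) does not resolve the motion near $Z=U=0$. There we use the quadratic form
\[
\Phi(\xi,w)=-w^2-\frac{p}{2q}(w+ak_2\xi)^2-Bk_2\xi w+\frac{p+2q-aBk_2^2}{2}\,\xi^2 .
\]
Along the linear system
\begin{equation}\label{lin}
\dot\xi=\omega,\quad\dot w=q\xi-ak_2\omega,\quad
2\dot v=(p+2q)\xi+ck_2\omega+f,\quad\omega=w-v,
\end{equation}
with an arbitrary input $f$, we have
\begin{equation}\label{ident}
\frac{d}{d\tau}\bigl(v^2+\Phi(\xi,w)\bigr)=fv-ck_2\omega^2-gbk_2\xi^2 .
\end{equation}
Indeed, after the substitution $v=w-\omega$ the terms with $w\xi$, $w\omega$ and $\xi\omega$ cancel, and $ap+Bq=gb$.

Suppose that a solution in $\mathcal N$ satisfies $|Z|\le\eta$ for all large times, where $\eta$ is a small constant. Then $|z|\le C(\eta+k_3)\nu$. While $|U|\ge Mk_3$, we have $|U|'=r+O(\eta+\varepsilon)$. For $r>0$ this would make $U$ unbounded, and for $r<0$ it brings $|U|$ down to $Mk_3$. In both cases eventually $|U|\le Mk_3$, and so $|v|\le C\nu$.

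Now put
\[
\xi=\frac{g\sin\alpha-ak_1\alpha-az}{q},\qquad w=\omega+v\cos\alpha,\qquad Y=(\xi,\omega,v).
\]
Since $q\alpha=q\xi+az+g(\alpha-\sin\alpha)$, we have $|\alpha|\le C(|\xi|+|z|)$. Using $ck_1-\zeta g=p+2q$, we obtain from (\ref{model}) and (\ref{solved})
\begin{align*}
&\dot\xi=\omega+O(\nu^2|Y|+k_3|\alpha|),\qquad w=\omega+v+O(\nu^2|Y|),\\
&\dot w=q\xi-ak_2\omega+O(\nu^2|Y|),\\
&\frac{d}{d\tau}\frac{Dv^2}{2}=v\bigl((p+2q)\xi+ck_2\omega\bigr)-\nu|v|+O\bigl((|z|+\nu^3)|v|\bigr),\\
&\frac{d}{d\tau}\frac{qz^2}{2}=ak_3z^2+O(k_3|z||Y|+k_3\nu^2z^2).
\end{align*}
For $0<\theta<1$ let
\[
W=\tfrac12Dv^2+\Phi(\xi,w)-\theta q\xi w-\tfrac12qz^2 .
\]
The cancellations in (\ref{ident}) give
\begin{align*}
\dot W\le{}&-\nu|v|-ck_2\omega^2-\tfrac12\theta q^2\xi^2-ak_3z^2+C\theta(\omega^2+v^2)\\
&+C\bigl((\eta+\varepsilon)\nu|v|+\varepsilon|Y|^2+k_3|z||Y|+k_3\nu^2z^2\bigr).
\end{align*}
Recall that $v^2\le C\nu|v|$. Choose $\theta$ and $\eta$ small, and then take $\varepsilon$ small. We get $\dot W\le-C^{-1}(|Y|^2+k_3z^2)$. The function $W$ need not be definite, but it is bounded along the solution. Hence $Y$ and $z$ are square integrable. They are also Lipschitz, so they tend to zero. We have proved the following.

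\begin{lemma}\label{lem}
There is $\eta>0$ such that, for all small $k_3$ and $\nu$, every solution in $\mathcal N$ either tends to the rest state or satisfies $|Z|>\eta$ at arbitrarily large times.
\end{lemma}

\section{The stabilization on the soft surface}

Let $q<0$, so that $r<0$. Consider a solution of (\ref{slow}) that is bounded on the whole axis. Almost everywhere $|U|'=\lambda U'$. Hence $\Lambda=|U|+gZ^2/2$ satisfies
\[
\Lambda'=r\lambda^2-gZ^2\le0,
\]
and $\lambda\in L^2(\mathbb R)$. It follows that $Z(s)=\int_{-\infty}^se^{\theta-s}\lambda(\theta)\,d\theta$ tends to zero as $s\to\pm\infty$. The Lipschitz function $U$ vanishes outside a set of finite measure, so it also tends to zero. Therefore $\Lambda\equiv0$, $\lambda=0$ almost everywhere, and $Z\equiv0$.

This implies that for small $k_3,\nu$ all solutions in $\mathcal N$ tend to the rest state. Otherwise take counterexamples with $k_3,\nu\to0$. By Lemma \ref{lem} we can place the origin of time in each of them arbitrarily late, with $|Z(0)|>\eta$. A limit is then a solution of (\ref{slow}), bounded on the whole axis, with $Z(0)\ne0$. We have just excluded this.

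Next we enlarge the set of initial data. Let $\Omega_g$ be the domain of attraction of the point $\alpha=\omega=0$ for the first equation of (\ref{solved}) with $\nu=z=0$. This equation describes the hard surface with a proportional-derivative controller, see \cite[section 4]{K1}. Its solutions from a compact set $K\subset\Omega_g$ all satisfy $N<\delta_0/2$ at some common time. Since $|\lambda|\le1$, Gronwall's inequality shows that the solutions of (\ref{solved}) from $K$ satisfy $N<\delta_0$ at that time, if $k_3$, $\nu$ and $|z(0)|$ are small. This holds for every $v(0)$, for either sign of $q$, and after a small change of $g$.

Finally we allow arbitrary $\nu>0$ and $k_3>0$. Take $g=1$, $k_1=k^2$, $k_2=k$. In the time $k\tau$ and the variables $kA,\alpha,\omega/k,v/k$ we obtain (\ref{model}) again, with
\[
(g,k_1,k_2,k_3,\nu)\quad\text{replaced by}\quad(k^{-2},1,1,k_3k^{-3},\nu k^{-2}).
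\]
For these gains $p>0$ and $q<0$ on the interval $0\le g\le a/2$. So the preceding arguments apply for large $k$.

Put $\alpha_*=\arccos(-am/b)$ if $am\le b$, and $\alpha_*=\infty$ otherwise. Thus $\alpha_*>\pi/2$ is the first angle at which the coefficient of the torque in the first equation of (\ref{solved}) vanishes. For $g=\nu=z=0$ and $k_1=k_2=1$,
\[
\frac{d}{d\tau}\Bigl(\frac{D\omega^2}{2}+\int_0^\alpha(am+b\cos\theta)\,\theta\,d\theta\Bigr)=-(am+b\cos\alpha)\omega^2 .
\]
By the invariance principle, the open set $\Omega_0$ contains $(-\alpha_*,\alpha_*)\times\{0\}$. For bounded initial data the rescaled values of $\omega(0)$ and $z(0)$ tend to zero as $k\to\infty$. Together with Theorem \ref{thLocal}, this proves the following.

\begin{theorem}\label{thStab}
In each of the two cases below the rest state is asymptotically stable. For the indicated initial data and every $v(0)\in\mathbb R$, the solution tends to the rest state and the wheel stops in finite time.
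\begin{enumerate}
\item[(i)] The gains $k_1>\zeta/(2\rho)$, $k_2>0$ and a compact set $K\subset\Omega_1$ are given, $(\alpha,\omega)(0)\in K$, and $k_3>0$, $\nu>0$, $|k_3A(0)|$ are sufficiently small.
\item[(ii)] Any numbers $k_3>0$, $\bar\nu>0$, $\bar R>0$ and $0<\bar\alpha<\alpha_*$ are given, $k_1=k^2$ and $k_2=k$ with $k$ sufficiently large, and
\[
0<\nu\le\bar\nu,\qquad|\alpha(0)|\le\bar\alpha,\qquad|\omega(0)|+|A(0)|\le\bar R .
\]
\end{enumerate}
\end{theorem}

The controller in (ii) needs neither the value of the friction nor a measurement of the wheel.

\section{The limit cycle on the soft surface}

Now let $g=1$, $k_2>0$ and
\begin{equation}\label{range}
\frac{\zeta\rho(\zeta+2)}{2\zeta+2\rho^2(\zeta+2)}<k_1<\frac{\zeta}{2\rho}.
\end{equation}
The left inequality is the stability condition on the hard surface from \cite{K1}. Conditions (\ref{range}) mean $p>0$ and $q>0$, that is, $0<r<1$.

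\subsection{The cycle of the slow inclusion}

We apply the method of point transformations \cite{Andronov,Rabi} to (\ref{slow}). An arc with $U>0$ that starts at $(Z,U)=(-Z_0,0)$ is given by
\begin{equation}\label{arc}
Z=1-(1+Z_0)e^{-s},\qquad U=(1+Z_0)(1-e^{-s})-(1-r)s .
\end{equation}
It exists for $Z_0>-r$. It returns to $U=0$ after a time $S>0$, at a point $Z=\phi(Z_0)>r$, where
\[
1+Z_0=\frac{(1-r)S}{1-e^{-S}},\qquad1-\phi(Z_0)=\frac{(1-r)S}{e^S-1}.
\]
The second expression has a negative derivative in $S$. The sum of the two is $(1-r)S\coth(S/2)$ and has a positive derivative. Hence $0<d\phi/dZ_0<1$.

The sum equals 2 at exactly one value $S=2\sigma$. So $\phi$ has a unique fixed point $Z_*$, which attracts all its orbits:
\begin{equation}\label{sigma}
Z_*=\tanh\sigma,\qquad\frac{\tanh\sigma}{\sigma}=1-r=\frac{a(Bk_1-m)}{b},\qquad\sigma>0 .
\end{equation}
Differentiation of (\ref{arc}) gives the multiplier
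\begin{equation}\label{mult}
\phi_*=\frac{d\phi}{dZ_0}(Z_*)=(1-e^{-2\sigma})\frac{1-Z_*}{Z_*-r}-e^{-2\sigma}\in(0,1).
\end{equation}

Solutions of (\ref{slow}) are not unique on the segment $U=0$, $|Z|\le r$. However, a solution with $Z(0)\neq0$ cannot keep $U\equiv0$, for then $\lambda=Z/r$ would grow exponentially. By symmetry suppose that $U>0$ at some time. Then $U$ returns to zero at a point with $Z\ge r$. Equality is impossible, since it would give $U'=0$ and $U''<0$ there. For $Z>r$ we have $U'\le r-Z<0$ for every $\lambda$, so the solution crosses the axis. Afterwards it consists of arcs (\ref{arc}) and their reflections.

Thus every solution of (\ref{slow}) with $Z(0)\ne0$ crosses $U=0$ downwards infinitely often, and the crossing points tend to $Z_*$.

\subsection{The return map of the full system}

For a small constant $\kappa\le(Z_*-r)/4$ consider the nonempty compact set
\[
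\Sigma=\mathcal N\cap\{U=Mk_3,\ |Z-Z_*|\le\kappa\}.
\]
Take two solutions that start on $\Sigma$. We denote their difference by $\Delta$ and put $d=|\Delta y_0|+|\Delta Z_0|$. The constants below do not depend on $\kappa$.

\emph{The reversal of the wheel.} On a bounded interval of $\tau$ the variable $Z$ changes by $O(k_3)$. Hence $U'\le-(Z_*-r)/2$ there, whatever the value of $\lambda$. At the fixed time $\tau_0=6Mp/(B(Z_*-r))$ we therefore have $-Ck_3\le U\le-2Mk_3$.

On $[0,\tau_0]$ the vector $(\alpha,\omega,z,v)$ is $O(\nu)$, and by (\ref{lip}) its difference is $O(\nu d)$. The equation $\dot z=k_3\alpha$ and the definitions of $Z,U$ give, at $\tau=\tau_0$,
\begin{equation}\label{rev}
\Delta y=O(d),\qquad\Delta Z=\Delta Z_0+O(k_3d),\qquad\Delta U=O(k_3d).
\end{equation}
This estimate holds however many times the wheel sticks and slips during the reversal.

\emph{The rolling.} Continue from $\tau_0$ by the smooth system (\ref{normal}) with $\lambda=-1$. On bounded intervals of $s$ the pair $(-Z,-U)$ is $O(\varepsilon)$-close to (\ref{arc}) in the $C^1$ norm. The arc is transversal to $U=0$ at both ends. So $U<-Mk_3$ until a time $s=S+O(\varepsilon)$, at which $U=-Mk_3$ and $Z=-\phi(Z_0)+O(\varepsilon)$. By (\ref{sign}), up to this time the continuation solves the inclusion.

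Let $\Psi$ send the initial point to the final point with all signs changed. The map $\phi$ sends $[Z_*-\kappa,Z_*+\kappa]$ into its interior. Hence $\Psi(\Sigma)\subset\Sigma$ for small $\varepsilon$.

\emph{The contraction.} During the rolling $\Delta R_i=O(\varepsilon)(|\Delta y|+|\Delta Z|)$. Let $\bar d$ be the supremum of $|\Delta y|+|\Delta Z|$ up to the later of the two return times. Variation of constants and (\ref{rev}) give $\bar d\le Cd+C\varepsilon\bar d$, so $\bar d\le Cd$. Using them once more, we find
\begin{align*}
&|\Delta y|\le C(e^{-\gamma\tau}+\varepsilon)d,\qquad\Delta Z=e^{-s}\Delta Z_0+O(\varepsilon d),\\
&\Delta U=-(1-e^{-s})\Delta Z_0+O(\varepsilon d).
\end{align*}
Between the two return times we have
\[
s=2\sigma+O(\kappa+\varepsilon),\quad U'=Z_*-r+O(\kappa+\varepsilon),\quad Z'=Z_*-1+O(\kappa+\varepsilon).
\]
Therefore these times differ by
\[
\Delta s=\frac{1-e^{-2\sigma}}{Z_*-r}\,\Delta Z_0+O((\kappa+\varepsilon)d).
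\]

We also need the speed of $y$ at the end of the arc. Differentiating its equation gives $\ddot y=H\dot y+O(\varepsilon)(|\dot y|+k_3)$. Hence $|\dot y|\le C(e^{-\gamma\tau/2}+\varepsilon k_3)$. The return occurs at $\tau\ge1/(Ck_3)$, and so $y'=O(\varepsilon)$ there.

By (\ref{mult}), the two images under $\Psi$ thus differ by $O(\varepsilon d)$ in $y$, and by $\phi_*\Delta Z_0+O((\kappa+\varepsilon)d)$ in $Z$. Fix $\kappa$ small and then take $\varepsilon$ small. Then $\Psi$ is a contraction.

Its fixed point gives a symmetric periodic solution $\Gamma$. At this point $Z_0=\phi(Z_0)+O(\varepsilon)$, so $Z_0=Z_*+O(\varepsilon)$. The period in the time $s$ is therefore $4\sigma+O(\varepsilon)$. On $\Gamma$ we have $N\le C_0\nu/2$, so the fixed point lies in the relative interior of $\Sigma$. By (\ref{lip}) and transversality, every solution that starts near $\Gamma$ meets $\Sigma$ near this point. Hence $\Gamma$ is orbitally asymptotically stable, and it attracts every solution that meets $\Sigma$.

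\subsection{The domain of attraction}

For small $k_3,\nu$, every solution in $\mathcal N$ that does not tend to the rest state meets $\Sigma$. Otherwise take counterexamples with $k_3,\nu\to0$. By Lemma \ref{lem} we may shift time so that $|Z(0)|>\eta$ and $|U|\le C$ for $s\ge0$. A limit solves (\ref{slow}) with $Z(0)\ne0$. It crosses $U=0$ transversally at a point with $|Z-Z_*|<\kappa/2$. By uniform convergence, the approximating solutions take the value $U=Mk_3$ near this point. So they meet $\Sigma$, a contradiction.

It remains to show that few solutions tend to the rest state. We apply an indefinite quadratic form to differences of solutions, an idea due to R.~A.~Smith \cite{Smith}. The speed $v$ may be large, so we use the variables
\[
\bar\xi=\alpha-\frac{az}{q},\quad
\bar w=\omega+v-(1-\cos\alpha)\tanh v,\quad
\bar v=v+\frac\zeta2\sin^2\alpha\,\tanh v
\]
and $z$. Let $\delta\le\delta_0$ be a small constant. On the convex invariant set $\{N\le\delta,\ v\in\mathbb R\}$ this change of variables differs from an invertible linear map by a map with Lipschitz constant $O(\delta)$. Also $\Sgn\bar v=\Sgn v$, and
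\begin{align*}
&\dot{\bar w}=\sin\alpha-ah+(1-\cos\alpha)\dot v\tanh^2v-\omega\sin\alpha\tanh v,\\
&2\dot{\bar v}=F-\nu\lambda-\zeta\dot v\sin^2\alpha\tanh^2v+\zeta\omega\sin2\alpha\tanh v .
\end{align*}
The terms with $\dot v$ contain $\lambda$ only through $\lambda\tanh^2v$, which is a bounded Lipschitz function of $v$. So the new variables obey (\ref{lin}) with $f=bz/q-\nu\lambda$, together with $\dot z=0$, up to remainders with Lipschitz constant $O(\delta+k_3)$.

Put $\bar\omega=\bar w-\bar v$. For the difference of two solutions define
\[
W_1=(\Delta\bar v)^2+\Phi(\Delta\bar\xi,\Delta\bar w)-M_1(\Delta z)^2 .
\]
On the plane $\Delta\bar\xi=\Delta\bar\omega=0$ this form equals $-\frac{p}{2q}(\Delta\bar v)^2-M_1(\Delta z)^2$. Hence
\begin{equation}\label{cone}
W_1\le C\bigl((\Delta\bar\xi)^2+(\Delta\bar\omega)^2\bigr)-\frac{p}{4q}(\Delta\bar v)^2-M_1(\Delta z)^2,
\end{equation}
with $C$ independent of $M_1$. Identity (\ref{ident}) and the inequality $\Delta\lambda\,\Delta\bar v\ge0$ give
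\[
\dot W_1\le-ck_2(\Delta\bar\omega)^2-bk_2(\Delta\bar\xi)^2+\frac bq\Delta z\,\Delta\bar v+C(1+M_1)(\delta+k_3)|\Delta|^2 .
\]
Choose $\gamma_1>0$ small, then $M_1$ large, and then $\delta$ and $k_3$ small. We obtain $\dot W_1+2\gamma_1W_1\le0$.

For small $k_3$ the polynomial $Q$ has two positive roots and one negative root. The latter is close to the negative root $\mu_-$ of $\mu^2+ak_2\mu-q$. We may assume $\gamma_1<|\mu_-|/2$. By (\ref{stop}), a solution that tends to the rest state eventually lies on the one-dimensional stable manifold of (\ref{blocked}). It therefore decays faster than $e^{-\gamma_1\tau}$.

For two such solutions the nonincreasing function $e^{2\gamma_1\tau}W_1$ tends to zero, so $W_1(0)\ge0$. By (\ref{cone}), the initial points of all such solutions lie on the graph of a Lipschitz function of $(\bar\xi,\bar\omega)$.

We add the passage from $\Omega_1$ to $\{N<\delta_0\}$ described in section 5, and return to the time $\tau$ using (\ref{sigma}). This gives the main theorem.

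\begin{theorem}\label{thCycle}
Let $k_2>0$, let (\ref{range}) hold, and let $K\subset\Omega_1$ be compact. There are $\varepsilon_0,\delta>0$ such that the following holds for all $k_3,\nu\in(0,\varepsilon_0)$.
\begin{enumerate}
\item[(i)] The inclusion (\ref{model}) has an orbitally asymptotically stable limit cycle $\Gamma$. With $\sigma$ defined by (\ref{sigma}), its period is
\begin{equation}\label{period}
T=\frac{4b}{aBk_3}\bigl(\tanh\sigma+O(k_3+\nu^2)\bigr).
\end{equation}
\item[(ii)] Every solution with $(\alpha,\omega)(0)\in K$, $|k_3A(0)|\le\varepsilon_0$ and arbitrary $v(0)$ tends either to $\Gamma$ or to the unstable rest state.
\item[(iii)] The cycle $\Gamma$ attracts all points of the four-dimensional set $\{N\le\delta,\ v\in\mathbb R\}$, except for a subset of Hausdorff dimension at most two.
\end{enumerate}
\end{theorem}

In particular, the exceptional set in (iii) has measure zero even within the hyperplane $A(0)=0$. The leading term of the period does not depend on the friction.

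\section{The limit cycle for the simulated pendulum}

The bound $\varepsilon_0$ is not explicit. We therefore treat separately the values used for the figures of \cite{K1}:
\begin{equation}\label{values}
\zeta=10,\quad\rho=0.2,\quad k_1=1.5,\quad k_2=0.2,\quad k_3=0.05,\quad\nu=0.1 .
\end{equation}
Here $a=0.04$, $b=10$, $B=10.48$, $c=10.4$ and $A_*=0.19083\ldots$ Put $X=(A,\alpha,\omega)$ and $x=A-A_*$. Let $\mathcal B$ be the cube $|X-(-A_*,0,0)|\le10^{-9}$ in the hyperplane $v=0$, in the maximum norm. We follow the solutions from $\mathcal B$ up to the next stop of the wheel.

\emph{The blocked wheel.} First consider the solution of (\ref{blocked}) from the centre of $\mathcal B$. Put $I=A+A_*$ and $\chi=\alpha+\chi_0$, where $\chi_0=0.002A_*/0.94=0.000406\ldots$ Then
\[
\ddot\chi=0.94\chi-0.008\omega-0.002I-(\alpha-\sin\alpha).
\]
While $\ddot\chi\ge0.92\chi$ and $\alpha\le0.025$, we also have $\ddot\chi\le0.94\chi$. Integration gives
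\[
0.959\alpha\le\omega\le0.97\chi,\quad
\frac{\omega}{0.94}-\chi_0\tau\le I\le1.055\chi,\quad
\chi\ge\chi_0\cosh(0.959\tau).
\]
These bounds imply $\ddot\chi>0.929\chi$. So they persist until $\alpha=0.025$, which occurs before $\tau=6$.

On this interval $F$ differs from $5.6\alpha+2.08\omega+0.52(I-A_*)$ by at most $0.011\alpha$. Hence $F>-0.0993$ throughout, $F<\nu-0.001$ for $\alpha\le0.024$, and $F>\nu+0.001$ for $\alpha=0.025$.

The Lipschitz constant of (\ref{blocked}) here is 1, so the other solutions from $\mathcal B$ differ from this one by less than $10^{-6}$. Thus for all of them the wheel is blocked until a time $\tau_1<6$, at which $F=\nu$ and
\begin{equation}\label{box}
-0.36\le x\le-0.354,\quad0.0239\le\alpha\le0.0251,\quad0.023\le\omega\le0.0247 .
\end{equation}

\emph{The pendulum during the rolling.} Continue with $\lambda=1$ and put $u=\tau-\tau_1$. Then $\dot\omega=L+R$, where $L=-0.262x-1.86\alpha-1.048\omega$ and
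\[
DR=-10L\sin^2\alpha+12(\sin\alpha-\alpha)-5\omega^2\sin2\alpha+(1-\cos\alpha)(10h-0.1).
\]
The polynomial $P(\mu)=\mu^3+1.048\mu^2+1.86\mu+0.262$ has the roots $\mu_0=-0.15199$, $\mu_1=-0.44801+1.23414\,i$ and $\bar\mu_1$, to five decimals. Write
\begin{align*}
&(x,\alpha,\omega)=c_0(1,\mu_0,\mu_0^2)+\Re\bigl(c_1(1,\mu_1,\mu_1^2)\bigr),\\
&c_0=\frac{\omega-2\alpha\Re\mu_1+|\mu_1|^2x}{P'(\mu_0)},\qquad
c_1=\frac{2(\omega-(\mu_0+\bar\mu_1)\alpha+\mu_0\bar\mu_1x)}{P'(\mu_1)} .
\end{align*}
Since $P'(\mu_0)=1.610\ldots$ and $|P'(\mu_1)|=3.132\ldots$, we have $|\dot c_j-\mu_jc_j|\le0.64|R|$. Define the norm
\[
n=\max\{|c_0|/0.36,\ |c_1|/0.027\}.
\]
By (\ref{box}), $|c_0|<0.358$ and $|c_1|<0.0264$ at $u=0$, so $n<1$ there. While $n\le1$,
\[
|x|\le0.387n,\quad|\alpha|\le0.091n,\quad|\omega|\le0.055n,\quad|L|\le0.063n .
\]
The relation $Bh=12\alpha-2L+0.1$ gives $|10h-0.1|\le1.17$. Therefore
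\[
|R|\le5\alpha^2|L|+|\alpha|^3+5\omega^2|\alpha|+\tfrac14\cdot1.17\,\alpha^2\le0.0072n^2 .
\]
It follows that $n\le e^{-0.139u}$ for all $u\ge0$.

\emph{The wheel during the rolling.} We must check that $v>0$. We have
\[
|\dot L|=|\mu_0^4c_0+\Re(\mu_1^4c_1)-1.048R|\le0.09,
\]
and $L>0.02$ at $u=0$ by (\ref{box}). Hence $\omega\ge0.023+0.0128u-0.045u^2$. For $u\le0.9$ this gives $\omega\ge-0.002$ and $\alpha\ge0.0239$.

If $F=\nu$ at such a time, then $\dot v=0$ and $\dot\omega=\sin\alpha-ah>0.02$. For $n\le1$ the partial derivatives of $F$ satisfy $F_A>0.5$, $0<F_\alpha<6$ and $F_\omega>1.9$. So $\dot F>0$ at that time. Consequently $F>\nu$ and $v>0$ for $0<u\le0.9$.

For later times we eliminate $h$ from (\ref{model}):
\begin{align*}
&\frac{d}{d\tau}(Bv+c\omega-bA)=-0.004\lambda+E,\\
&E=(1-\cos\alpha)(10\dot v+0.4\dot\omega)+10(\sin\alpha-\alpha)+0.4\omega^2\sin\alpha .
\end{align*}
Before $\tau_1$ we have $|E|<4\cdot10^{-5}$. After $\tau_1$ the first equation of (\ref{model}) gives $|\dot v|\le0.16$, and so $|E|\le0.0082n^2$. Thus $\int_0^\infty|E|\,d\tau<0.0298$, and
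\begin{equation}\label{vest}
\Bigl|Bv-20A_*-(10x-10.4\omega)+0.004\int_0^\tau\lambda\,d\theta\Bigr|<0.03 .
\end{equation}
Moreover,
\[
|10x-10.4\omega|\le\bigl(0.36\,|10-10.4\mu_0^2|+0.027\,|10-10.4\mu_1^2|\bigr)n\le4.23n .
\]
Hence
\[
Bv>3.786-0.004(6+u)-4.23e^{-0.139u}.
\]
The right-hand side is concave, and it is positive at $u=0.9$ and at $u=940$. So the wheel rolls forward at least until $u=940$.

After that $n<e^{-130}$ and $\dot v<-3\cdot10^{-4}$. The wheel therefore stops transversally at some time $\tau_2$, at a point within $e^{-130}$ of $(A_*,0,0)$. By (\ref{vest}), $946<\int_0^{\tau_2}\lambda\,d\tau<962$. Since $\lambda=1$ after $\tau_1<6$, we get $946<\tau_2<974$.

\emph{The return map.} We have shown that $X(0)\mapsto-X(\tau_2)$ maps $\mathcal B$ into its interior. This map is smooth, because both switchings are transversal. The two vector fields coincide at $\tau_1$, so a variation $\delta X$ has no jump there, and $|\delta X(\tau_1)|\le e^6|\delta X(0)|$.

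Differentiating the formula for $DR$ shows that each first partial derivative of $R$ is at most $n/3$ in absolute value. Let $n_1$ be the norm $n$ of the vector $\delta X$. Then $|\delta X|\le n_1\le100|\delta X|$ and $\dot n_1\le(-0.15+4.3n)n_1$. Also $|\delta\dot v|\le10|\delta X|$. Integration gives
\[
|\delta X|\le100e^{37-0.15u}|\delta X(0)|,\qquad|\delta v|\le10^4e^{37}|\delta X(0)| .
\]
Thus $|\delta\tau_2|\le4\cdot10^7e^{37}|\delta X(0)|$, while $|\dot X(\tau_2)|\le e^{-130}$. The norm of the derivative of the return map is at most $100e^{-104}+4\cdot10^7e^{-93}<1$.

So the map has an attracting fixed point. It gives a symmetric cycle of period $2\tau_2$. By (\ref{lip}) and transversality, every solution near this cycle arrives in $\mathcal B$ near the fixed point.

\begin{theorem}\label{thExample}
For the values (\ref{values}) the unperturbed inclusion (\ref{model}) has an orbitally asymptotically stable limit cycle with period $1890<T<1950$. In each period the wheel is blocked twice, each time for less than 6 units of time.
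\end{theorem}

For comparison, the leading term of (\ref{period}) is about 1908 for these values. The cycle passes within $e^{-130}$ of the points $A=\pm A_*$, $\alpha=\omega=v=0$, and it approaches them very slowly. This explains why they look like limits of the motion in a simulation.

\section{Conclusions}

The PID controller can stabilize the WIP on a soft surface. The exact local condition is (\ref{crit}), and sufficiently large gains give semiglobal stabilization for $|\alpha|<\alpha_*$.

For small friction and small integral gain, the value $k_1=\zeta/(2\rho)$ separates two regimes. Above it the wheel stops and the pendulum tends to the vertical. Between the threshold of the hard surface and this value, almost all motions near the upper position tend to one limit cycle with the period (\ref{period}). For the pendulum simulated in \cite{K1} the separating value is 25, while the gain used was $1.5$. That pendulum has a stable cycle in the absence of any noise.

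Theorem \ref{thExample} does not assert that this cycle is unique. The global dynamics at $k_1=\zeta/(2\rho)$, and in the range (\ref{range}) when $k_3$ or $\nu$ is not small, are not settled here.

\begin{thebibliography}{99}

\bibitem{K1} O.M. Kiselev. Stabilization of the wheeled inverted pendulum on a soft surface. arXiv:2006.05450. Journal version: Control of an inverted wheeled pendulum on a soft surface, \emph{Rus. J. Nonlin. Dyn.} 16(3):421--436, 2020. Section and theorem numbers refer to the preprint.

\bibitem{K2} O.M. Kiselev. Stochastic properties of an inverted pendulum on a wheel on a soft surface. arXiv:2006.06222.

\bibitem{Filippov} A.F. Filippov. \emph{Differential Equations with Discontinuous Righthand Sides}. Kluwer, 1988.

\bibitem{Bisoffi} A. Bisoffi, M. Da Lio, A.R. Teel, L. Zaccarian. Global asymptotic stability of a PID control system with Coulomb friction. \emph{IEEE Trans. Automat. Control} 63(8):2654--2661, 2018.

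\bibitem{Olsson} H. Olsson, K.J. \AA str\"om. Friction generated limit cycles. \emph{IEEE Trans. Control Syst. Technol.} 9(4):629--636, 2001.

\bibitem{Jeon} S. Jeon, M. Tomizuka. Stability of controlled mechanical systems with ideal Coulomb friction. \emph{J. Dyn. Syst. Meas. Control} 130(1):011013, 2008.

\bibitem{Campbell} S.A. Campbell, S. Crawford, K. Morris. Friction and the inverted pendulum stabilization problem. \emph{J. Dyn. Syst. Meas. Control} 130(5):054502, 2008.

\bibitem{Vasudevan} H. Vasudevan, A. Dollar, J. Morrell. Energy-based limit cycle compensation for dynamically balancing wheeled inverted pendulum machines. \emph{ASME Dynamic Systems and Control Conference}, 2013.

\bibitem{Rabi} M. Rabi. Relay self-oscillations for second order, stable, nonminimum phase plants. arXiv:1810.11371.

\bibitem{Andronov} A.A. Andronov, A.A. Vitt, S.E. Khaikin. \emph{Theory of Oscillators}. Pergamon, 1966.

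\bibitem{Barbashin} E.A. Barbashin. On the stability of the solution of a nonlinear equation of third order. \emph{Prikl. Mat. Mekh.} 16:629--632, 1952.

\bibitem{Smith} R.A. Smith. Existence of periodic orbits of autonomous ordinary differential equations. \emph{Proc. Roy. Soc. Edinburgh A} 85:153--172, 1980.

\end{thebibliography}
\end{document}
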